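# A local law at the optimal scale and an analytic spectral density for the generalized diluted Wishart ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectral density of the matrices $F=\frac1{2d}(XY^T+YX^T)$, where $X$ and $Y$ are supported on a Poissonian bipartite graph, has been predicted by the cavity method. We show that this prediction is accurate down to the mean level spacing, up to logarithmic factors. The result holds for every fixed dilution and rectangularity, away from zero energy, and for a class of weights containing all centred Gaussian pairs. The mean number of eigenvalues in an interval differs from the cavity value by at most a power of $\log N$, and its fluctuations are of Poissonian size. The limiting density is real analytic and strictly positive, and the mean density at finite $N$ converges to it pointwise. All of this follows from one estimate: population dynamics contracts at a rate independent of the regulariser.

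## I. Introduction

Sample covariance matrices go back to Wishart [1], and their limiting spectrum is given by the Marčenko–Pastur law [2]. Bouchaud and Potters [3] extended this law to the symmetrised cross-correlation of two data matrices. When the data are sparse, the limit is described by a distributional fixed-point equation. Such equations were obtained for diluted covariance matrices in [4,5], and for diluted cross-correlation matrices by Pérez Castillo [6]. The derivation in [6] uses the cavity method and is supported by numerical diagonalisation. It gives no error bound and does not control the limit $\epsilon\to0^+$ of the regulariser.

At fixed mean degree, weak convergence of spectral measures is known in considerable generality [7–9]. Comparison with a tree gives logarithmic rates [10]. The local laws for sparse covariance and Erdős–Rényi matrices in [11–13] require a diverging degree. Those for regular graphs [14] use the fact that the cavity field there is a single explicit number. For Lévy matrices, where the cavity field is random, Bordenave and Guionnet [15] reached polynomially small scales outside an exceptional set of energies.

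Regularity of the limit is also delicate. On the Bethe lattice, analyticity is known for nearly Cauchy or strong disorder [16,17]. For unweighted supercritical Poissonian trees, the absolutely continuous part has an almost everywhere positive density [18].

The goal of this work is to control the ensemble of [6] at fixed $d$ on all scales. Let $g_N$ be the normalised trace of the resolvent at $\lambda-i\epsilon$, and let $g$ be its cavity value. Up to powers of $\log N$, we prove
$$|\mathbb E g_N-g|\lesssim \frac1{N\epsilon},\qquad \mathbb E|g_N-g|^2\lesssim\frac1{N\epsilon}\qquad(1/N\le\epsilon\le1).$$
We also prove that $g$ continues analytically across the real axis. No assumption is made about localisation of the eigenvectors. To our knowledge, neither statement was known even for ordinary diluted Wishart matrices.

Several tools are borrowed:

- contour deformation of the disorder [19];
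- the equivalence between a Cauchy variable and a complex constant [20,21];
- hyperbolic contraction on trees [22];
- Wegner's estimate [23];
- Chatterjee's way of testing a mean-field equation against its own error [24].

The new step is to exchange the real cavity fields of finite clusters for absorbing ones. This makes the contraction strict, in the spirit of the Earle–Hamilton theorem [25].

In Sect. II we define the ensemble and analyse its cavity equations, arriving at Theorem 1. In Sect. III we compare them with finite matrices, arriving at Theorem 2, and discuss particular cases. Sect. IV concludes.

## II. Definitions and main theoretical derivations

### A. The ensemble and its cavity equations

Fix $d,\alpha>0$ and put $P=\lfloor\alpha N\rfloor$. Each variable node $i\le N$ is linked to each factor node $\mu\le P$ independently with probability $d/N$. The links carry independent vectors $v_i^\mu=(x_i^\mu,y_i^\mu)^T$ with law $\varrho$, and $v_i^\mu=0$ in the absence of a link. If $B_\mu$ is the $N\times2$ matrix with rows $(v_i^\mu)^T$, then
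$$F=\frac{XY^T+YX^T}{2d}=\sum_\mu B_\mu JB_\mu^T,\qquad J=\frac1{2d}\begin{pmatrix}0&1\\1&0\end{pmatrix}.\tag{1}$$

Throughout we assume that
$$v=\sqrt r\,u,\qquad r\text{ has density }p(t)=t^{a-1}e^{-t}/\Gamma(a),\tag{2}$$
where $a>0$, and $u$ is a bounded random vector, independent of $r$, with the same law as $-u$. Every centred Gaussian pair has this form with $a=1$.

The energies we treat are
$$\Lambda=\{\lambda:\ \mathrm{Prob}(\lambda xy>0)>0\}.$$
For Gaussian pairs, $\Lambda=\mathbb R\setminus\{0\}$ when the correlation lies in $(-1,1)$, and $\Lambda=(0,\infty)$ when it equals $1$. We fix a compact interval $I\subset\Lambda$, enlarging it slightly when needed, and set
$$\mathcal Z=\{z=\lambda-i\epsilon:\ \lambda\in I,\ 0<\epsilon\le1\}.$$
Positive constants $c,C$ depend only on $d,\alpha,\varrho,I$.

Let $\mathcal P$ be the set of probability measures on the open upper half-plane $\mathbb H$. Draw $k\sim\mathrm{Poisson}(\alpha d)$ and $n_1,\dots,n_k\sim\mathrm{Poisson}(d)$. Call $\mathbf n=(k;n_1,\dots,n_k)$ the shape, and put $n=\sum_\nu n_\nu$. For $m\in\mathcal P$, define $T_zm$ as the law of
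$$\Delta=\frac1{z-\sum_{\nu=1}^k\Phi_\nu},\qquad 
\Phi_\nu=v_\nu^T\Big(J^{-1}-\sum_{\ell=1}^{n_\nu}\Delta_{\nu\ell}\,v_{\nu\ell}v_{\nu\ell}^T\Big)^{-1}v_\nu .\tag{3}$$
Here the $\Delta_{\nu\ell}$ have law $m$, the $v$'s have law $\varrho$, and all variables are independent. We write $M_z(m)=\int\Delta\,d(T_zm)$ and often omit $z$.

The equation $m=Tm$ is the self-consistency equation of [6], and iterating $T$ is population dynamics with an infinite population. As in the equations of [6], $\alpha$ stands for $P/N$. The formula printed there interchanges the two diagonal cavity parameters. This does not change $T$ when $\varrho$ is symmetric under $x\leftrightarrow y$.

Suppose that $U$ and $v$ are real, that $Z$ is complex symmetric with $\mathrm{Im}\,Z>0$, and that $(J^{-1}-U^TZU)w=v$. Multiplying by $w^*$ gives
$$\mathrm{Im}\,v^Tw=(Uw)^*\,\mathrm{Im}Z\,(Uw)\ge0.\tag{4}$$
Taking $v=0$ shows that $J^{-1}-U^TZU$ is invertible. Thus (3) is well defined, $\Delta\in\mathbb H$ and $|\Delta|\le1/\epsilon$.

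The map $T$ also acts on laws on the compact set $\{\mathrm{Im}\,\Delta\ge0,\ |\Delta|\le1/\epsilon\}$, and it is weakly continuous there. Indeed, each determinant in (3) is a nonzero polynomial in the variables $r$, so it is almost surely nonzero. Schauder's theorem gives a fixed point $m_*=m_*(z)\in\mathcal P$. We put $g(z)=\int\Delta\,dm_*$.

### B. Continuation across the real axis

Consider the open sectors
$$\mathcal K=\{\tfrac\pi4<\arg\zeta<\tfrac{3\pi}4\},\qquad \mathcal S=\{-\tfrac\pi{12}<\arg\zeta<\tfrac{13\pi}{12}\}.$$
For each $\zeta\in\mathcal S$ there is an angle $|\theta|<\pi/3$ with $e^{i\theta}\zeta\in\mathcal K$. For $h$ bounded and holomorphic on $\mathcal K$, Cauchy's theorem shows that
$$\int_0^\infty h(te^{i\theta}\zeta)\,p(te^{i\theta})\,e^{i\theta}dt\tag{5}$$
does not depend on the choice of this angle. It therefore defines a holomorphic function of $\zeta\in\mathcal S$. The complex weight has modulus at most $t^{a-1}e^{-t/2}/\Gamma(a)$, whose total mass is $A=2^a$.

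If $h$ is bounded and holomorphic on $\mathbb H$, then (5) equals $\mathbb E h(r\zeta)$ for $\zeta\in\mathbb H$. The same holds for real $\zeta\neq0$ if $h$ is bounded and holomorphic on a slightly larger half-plane. We call this operation *rotating* $r$.

Let $\sigma\in\overline{\mathcal K}$. The number $\lambda-(\sigma+i\epsilon)$ lies in the closed lower half-plane and has modulus comparable to $1+|\sigma|$. Hence there are $R_0$ and a complex neighbourhood $\Omega$ of $\overline{\mathcal Z}$ such that, for $z\in\Omega$,
$$\frac1{z-\sigma}\in\mathcal D:=\{0<|\Delta|\le R_0,\ -\tfrac\pi{24}\le\arg\Delta\le\tfrac{25\pi}{24}\},\qquad \Big|\frac1{z-\sigma}\Big|\ge\frac c{1+|\sigma|}.\tag{6}$$

**Lemma 1.** *Let $f$ be holomorphic on $\mathcal S$ and bounded on bounded sets. For a fixed shape, the average of $f(\Delta)$ over the weights extends holomorphically to $(z,(\Delta_{\nu\ell}))\in\Omega\times\mathcal S^n$. It equals $\int f\,d\omega$ for a complex measure $\omega$ on $\mathcal D$ that does not depend on $f$ and has $|\omega|(\mathcal D)\le A^{k+n}$. If all $\Delta_{\nu\ell}\in\mathcal D$, then*
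$$|\omega|(\{|\Delta|<\delta\})\le C\delta\,(1+k+n)A^{k+n}.\tag{7}$$

*Proof.* Condition on the vectors $u$. Write $\Phi_\nu=r_\nu\hat\Phi_\nu$, where $\hat\Phi_\nu$ is a holomorphic function of the variables $\zeta_{\nu\ell}=r_{\nu\ell}\Delta_{\nu\ell}\in\mathbb H$. By (4) and the open mapping theorem, $\hat\Phi_\nu$ either takes values in $\mathbb H$ or is a real constant. Discard the factors for which it vanishes identically.

Rotate each $r_\nu$. The sum $\sigma$ of the rotated $\Phi_\nu$ lies in $\overline{\mathcal K}$. By (6), we obtain a holomorphic function on $\Omega\times\mathbb H^n$ bounded by $A^k\sup_{\mathcal D}|f|$. Now rotate each $r_{\nu\ell}$. This gives the extension and the measure $\omega$.

It remains to prove (7). Drop the index $\nu$. After rotation, $\zeta_\ell\in\mathcal K$. Let $w=(J^{-1}-\sum_\ell\zeta_\ell u_\ell u_\ell^T)^{-1}u$. Equation (4) gives $\sum_\ell|\zeta_\ell||u_\ell^Tw|^2\le C|w|$. Since $w=Ju+J\sum_\ell\zeta_\ell u_\ell(u_\ell^Tw)$, the Cauchy–Schwarz inequality yields
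$$|w|\le C+C\Big(\sum_\ell|\zeta_\ell|\Big)^{1/2}|w|^{1/2}.$$
Thus $|\hat\Phi|\le C(1+\sum_\ell|\zeta_\ell|)$. When $|\Delta_{\nu\ell}|\le R_0$, the integral of $|\sigma|$ against the moduli of the rotated weights is therefore at most $C(k+n)A^{k+n}$. Markov's inequality and (6) give (7). ∎

Let $H^\infty(\mathcal S)$ be the space of bounded holomorphic functions on $\mathcal S$. For a finite complex measure $m$ on $\mathcal S$, write $m(f)=\int f\,dm$ and
$$\|m\|=\sup\{|m(f)|:\ f\in H^\infty(\mathcal S),\ \|f\|_\infty\le1\}.$$
Identify measures at distance zero, and call the completion $\mathcal X$. Let $\mathcal X_0$ be its subspace of total mass zero.

If $\Psi$ is bounded and holomorphic on $\mathcal S^n$, integrating out one variable leaves a bounded holomorphic function of the others. Hence
$$\Big|\int\Psi\,dm_1\cdots dm_n\Big|\le\|\Psi\|_\infty\prod_\ell\|m_\ell\|.$$
Moreover, $\mathbb E\,t^{k+n}<\infty$ for all $t>0$. Summing Lemma 1 over shapes therefore extends $T_z(m)$ and $M_z(m)$ to holomorphic maps on $\Omega\times\mathcal X$ that are bounded on bounded sets.

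After shrinking $\Omega$, Cauchy's estimates bound their derivatives on bounded sets too. The same applies to any fixed iterate of $T$. The versions $T^{(k)},M^{(k)}$ conditioned on $k$ obey these bounds with constants $C^{k+1}$. Finally, $T$ preserves total mass one, and its derivative $DT$ preserves $\mathcal X_0$.

### C. The contribution of finite clusters

The measure $T^2m$ is the law of the root value on a two-generation tree whose second-generation variables have law $m$. Let $\mathcal E$ be the following event: the root has exactly two factors, each of them has exactly one further variable, and these two variables have no further factors.

Let $\beta$ be the part of $T^2m$ contributed by $\mathcal E$. It does not depend on $m$. Let $\mathcal B$ be the disc $|\gamma-i/4|\le1/16$.

**Lemma 2.** *For every $z\in\mathcal Z$ there is a positive measure $\tilde\beta$ on $\mathbb H$ with two properties. It dominates $c$ times area measure on $\mathcal B$. It satisfies $\tilde\beta(f)=\beta(f)$ for every $f$ that is holomorphic on $\mathbb H$ and bounded on bounded sets.*

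*Proof.* On $\mathcal E$, the root value is $1/(z-\Phi_1-\Phi_2)$. By the Sherman–Morrison formula, $\Phi_1$ and $\Phi_2$ are independent copies of
$$r\Big(u^TJu+(u^TJu')^2\,y\Big),\qquad y=\frac{r'}{z-qr'},\qquad q=u'^TJu'.$$
The value of $f$ at the root is a bounded holomorphic function of the parameter $z$ appearing in each $y$, on the lower half-plane. By Poisson's formula, we may replace these two parameters by independent real variables $\lambda'=\lambda+\epsilon\xi$, with $\xi$ standard Cauchy. This leaves $\beta(f)$ unchanged and makes $\Phi_1,\Phi_2$ real.

Since $I\subset\Lambda$, the support of $u$ contains a point $u_0$ with $\lambda u_0^TJu_0>0$ on $I$. With probability at least $c$, we have $r\in[1,2]$, the vectors $u,u'$ are close to $u_0$, and $\lambda'$ is close to $\lambda$.

On this event $r'=\lambda'y/(1+qy)$ stays in a fixed compact subset of $(0,\infty)$ when $|y|$ is large, and $|dr'/dy|\ge c/y^2$. So for some constant $s_0\geq1$, the law of $\Phi_1$ dominates $c\,s^{-2}\mathbf 1_{|s|\ge s_0}ds$.

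For $s\ge0$, restrict $\Phi_2$ to $[-s_0-1,-s_0]$, and argue symmetrically for $s<0$. This shows that the law of $\sigma=\Phi_1+\Phi_2$ dominates $c(1+s^2)^{-1}ds$ on the whole line.

For $\gamma\in\mathcal B$ we have $\mathrm{Im}(-1/\gamma)\ge48/25$. Hence $z-1/\gamma$ stays in a fixed compact subset of $\mathbb H$. The law of $\sigma$ therefore dominates $c\int_{\mathcal B}\pi_\gamma\,d^2\gamma$, where $\pi_\gamma$ is the Poisson kernel at $z-1/\gamma$. Poisson's formula gives
$$\int f\big(1/(z-s)\big)\,\pi_\gamma(ds)=f(\gamma).$$
Replacing this part of the law of the root by $c$ times area measure on $\mathcal B$ produces $\tilde\beta$. ∎

### D. Uniform stability

**Proposition 3.** *There is an integer $\ell_0$ such that $DT_z^{\ell_0}(m)$ has norm at most $1/2$ on $\mathcal X_0$, for all $z\in\mathcal Z$ and $m\in\mathcal P$.*

*Proof.* Let $L^1_m$ be the transpose of $DT(m)$ acting on $H^\infty(\mathcal S)$. Then $L_m=L^1_mL^1_{Tm}$ is the transpose of $DT^2(m)$. These operators send constants to constants and depend only on the class of $m$ in $\mathcal X$.

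Given the two-generation tree and its weights, let $\varphi$ be the root value as a function of the second-generation values $\Delta_\ell$. For $\gamma\in\mathbb H$,
$$(L_mf)(\gamma)=\mathbb E\sum_\ell f(\varphi)\big|_{\Delta_\ell=\gamma}.$$
We use three seminorms:
$$[f]=\|f-f(i/4)\|_\infty,\qquad V(f)=\int_{\mathcal B}|f'(\gamma)|\,d^2\gamma,\qquad W_m(f)=\int\mathrm{Im}\,\gamma\;|f'(\gamma)|\,m(d\gamma).$$
Cauchy's estimate gives $W_m(f)\le[f]$ for $m\in\mathcal P$.

*Step 1: a gain at each iteration.* The function $\varphi$ maps a product of copies of $\mathbb H$ holomorphically into $\mathbb H$. The Schwarz–Pick lemma for the polydisc gives
$$\sum_\ell\mathrm{Im}\,\Delta_\ell\,|\partial_\ell\varphi|\le\mathrm{Im}\,\varphi.$$
On $\mathcal E$ the sum is empty. Consequently,
$$W_m(L_mf)\le\mathbb E\big[\mathbf 1_{\mathcal E^c}\,\mathrm{Im}\,\varphi\,|f'(\varphi)|\big]=W_{T^2m-\beta}(f).\tag{8}$$

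Define $m_0=m$ and $m_{j+1}=T^2m_j-\beta+\tilde\beta$. By Lemma 2, each $m_j$ is a probability measure that equals $T^{2j}m$ in $\mathcal X$. Fix an integer $b$, and put $f_b=f$ and $f_j=L_{m_j}f_{j+1}$ for $j<b$. Then $f_0$ is the image of $f$ under the transpose of $DT^{2b}(m)$.

Equation (8) and Lemma 2 give
$$W_{m_{j+1}}(f_{j+1})\ge W_{m_j}(f_j)+c\,V(f_{j+1}).$$
Summing over $j$, we obtain
$$\sum_{j=1}^bV(f_j)\le C[f].\tag{9}$$

*Step 2: from $V$ to the supremum norm.* By Lemma 1, the class of $Tm$ is represented by a complex measure on $\mathcal D$ of total variation at most $C$. Compute $L^1_{Tm}$ with this representative. Summing (7) over shapes gives
$$\sup_{\mathcal D}|L^1_{Tm}f|\le C\sup_{\mathcal D_\delta}|f|+C\delta\|f\|_\infty,\qquad\mathcal D_\delta=\mathcal D\cap\{|\Delta|\ge\delta\}.$$
Lemma 1 also gives $\|L^1_mh\|_\infty\le C\sup_{\mathcal D}|h|$.

The set $\mathcal D_\delta$ is compact in $\mathcal S$, and for some constant $C_\delta$,
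$$\sup_{\mathcal D_\delta}|f-f(i/4)|\le\delta[f]+C_\delta V(f).$$
Otherwise Montel's theorem would produce a nonconstant holomorphic function on $\mathcal S$ whose derivative vanishes on $\mathcal B$. Choosing $\delta$ small, we conclude that
$$[L_mf]\le\tfrac12[f]+CV(f).\tag{10}$$

*Step 3: decay.* Equations (9) and (10) imply $\sum_{j=0}^b[f_j]\le C[f]$, with $C$ independent of $b$. The same bound with $j$ in place of $b$ gives $[f_0]\le C[f_j]$ for each $j$. Hence $(b+1)[f_0]\le C^2[f]$.

Elements of $\mathcal X_0$ annihilate constants, and $[f]\le2\|f\|_\infty$. So $\ell_0=2b$ has the required property once $b$ is large. ∎

### E. The limiting density

We can now state the first main result.

**Theorem 1.** *Assume (2), and let $d,\alpha>0$ be arbitrary.*

1. *For all $z\in\mathcal Z$, $m\in\mathcal P$ and $j\ge0$,*
$$\|T_z^jm-m_*(z)\|+|M_z(T_z^jm)-g(z)|\le Ce^{-cj}.$$
*In particular, all solutions of the cavity equation give the same $g$.*
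2. *The function $g$ extends holomorphically to a neighbourhood of $\overline{\mathcal Z}$.*
3. *The function $\rho(\lambda)=\pi^{-1}\mathrm{Im}\,g(\lambda)$ is real analytic and strictly positive on $\Lambda$.*

*Proof.* The set $\mathcal P$ is convex, so Proposition 3 makes $T^{\ell_0}$ a $\frac12$-contraction on it. Since $T$ and $M$ are Lipschitz on $\mathcal P$, part 1 follows.

Fix $z_1\in\mathcal Z$. Proposition 3 and the uniform derivative bounds give $\delta_1,\delta_2>0$, independent of $z_1$, with the following property. For $|z-z_1|<\delta_1$, the map $T_z^{\ell_0}$ is a $\frac34$-contraction of the ball
$$\{m\in\mathcal X:\ m(1)=1,\ \|m-m_*(z_1)\|\le\delta_2\}$$
into itself. Its iterates starting from $m_*(z_1)$ converge uniformly to a holomorphic function of $z$.

For $z\in\mathcal Z$, this function equals $m_*(z)$ by part 1. Applying $M_z$ extends $g$ to the disc $|z-z_1|<\delta_1$. These extensions agree on overlaps by the identity theorem, which proves part 2.

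Finally, $m_*=T^2m_*\ge\beta$. Lemma 2 gives
$$\mathrm{Im}\,g(z)\ge\mathrm{Im}\int\Delta\,d\beta=\mathrm{Im}\int\Delta\,d\tilde\beta\ge c$$
uniformly in $\epsilon$. This proves part 3. ∎

## III. Analysis of the theoretical results and comparison with finite matrices

Let
$$G=(z-F)^{-1},\qquad g_N=\frac1N\mathrm{tr}\,G,\qquad \hat m=\frac1N\sum_i\delta_{G_{ii}}.$$
Unless stated otherwise, $z\in\mathcal Z$, $\epsilon\ge1/N$, and $N$ is large. Put $\chi=1/(N\epsilon)$. We write $a_1\lesssim a_2$ for $a_1\le C(\log N)^Ca_2$, and $\tilde O(a_2)$ for a quantity whose modulus is $\lesssim a_2$.

Let $k$ now denote the degree of variable 1. The superscript $\circ$ refers to the matrix with variable 1 deleted. A prime refers to the matrix with variable 1 and its $k$ factors deleted. Note that $F^\circ$ is independent of $k$.

### A. A priori estimates

Define
$$Q=\frac1{N^2}\sum_{i,j}|G_{ij}|^2\big(1+|G_{ii}|^{-2}\big),\qquad \kappa_{ij}=\frac{|G_{ij}|^2}{|G_{ii}G_{jj}|}.$$
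Since $G$ is symmetric, $N^{-2}\sum_{i,j}\kappa_{ij}\le Q$.

**Lemma 4.** *Keep the link probability $d/N$, and allow $N$ or $N-1$ variables and between $P/2$ and $P$ factors. Then:*

*(a) $\mathbb E[\,|G_{11}|\mid k]\le C(1+k)\log(2/\epsilon)$ for every $z\in\mathcal Z$, including $\epsilon<1/N$;*

*(b) $\mathbb EQ\lesssim\chi$;*

*(c) deleting a specified variable or factor changes $\hat m$ by an amount whose expected norm is $\lesssim\chi$.*

*Proof.* (a) The case $k=0$ is immediate. Otherwise, let $s$ be the sum of the variables $r$ on the links of variable 1. It has a Gamma law of shape $ak$ and is independent of their ratios. The Schur complement formula gives
$$G_{11}=\frac1{z-s\hat\sigma},\qquad \mathrm{Im}\,\hat\sigma\ge0,\tag{11}$$
with $\hat\sigma$ independent of $s$.

For large $t$, the event $|G_{11}|>t$ confines $\log s$ to an interval of length $C/t$. The density of $\log s$ is at most $C(1+k)$. So this event has conditional probability at most $C(1+k)/t$, and integrating up to $t=1/\epsilon$ proves (a). The argument works for any number of variables.

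(b) Put $w_{\max}=\max_j\sum_{\mu\in\partial j}\mathrm{tr}\,B_\mu^TB_\mu$. Outside an event of probability smaller than every power of $1/N$, all degrees are at most $\log N$ and all $r$ are at most $\log^2N$. Then $w_{\max}\lesssim1$. The exceptional event is negligible below, because all integrands have second moments bounded by a power of $N$.

The Ward identity $\mathrm{Im}\,G=\epsilon G^*G$ and the Schur formula give
$$\sum_j|G_{1j}|^2=\frac{\mathrm{Im}\,G_{11}}\epsilon,\qquad \sum_j\frac{|G_{1j}|^2}{|G_{11}|^2}=1+\frac{\phi^T\mathrm{Im}\,G^\circ\,\phi}\epsilon,$$
where $\phi=\sum_\mu B_\mu^\circ Jv_1^\mu$. The vectors $v_1^\mu$ are independent and centred, with covariance $O(1/N)$. Averaging over them bounds $\phi^T\mathrm{Im}\,G^\circ\phi$ by
$$\frac CN\sum_\mu\mathrm{tr}\big(B_\mu^{\circ T}\,\mathrm{Im}\,G^\circ\,B_\mu^\circ\big)\le\frac{Cw_{\max}}N\sum_j\mathrm{Im}\,G^\circ_{jj}.$$
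Part (a) and exchangeability now give (b).

(c) For $\Delta\in\mathbb H$, the disc of radius $|\Delta|\sin(\pi/12)$ about $\Delta$ lies in $\mathcal S$. The Schwarz lemma thus gives
$$\|\delta_\Delta-\delta_{\tilde\Delta}\|\le\frac{C|\Delta-\tilde\Delta|}{\max(|\Delta|,|\tilde\Delta|)}\qquad(\Delta,\tilde\Delta\in\mathbb H).$$
Since $G^\circ_{ii}=G_{ii}-G_{i1}^2/G_{11}$, we obtain $\|\hat m-\hat m^\circ\|\le CN^{-1}(1+\sum_i\kappa_{i1})$. Its expectation is $\lesssim\chi$ by (b).

If factor $\mu$ is deleted, the new resolvent $\tilde G$ satisfies $G-\tilde G=GB_\mu JB_\mu^T\tilde G$. The change in $\hat m$ therefore has norm at most
$$\frac CN\,\mathrm{tr}(B_\mu^TB_\mu)\sum_{j\in\partial\mu}\sum_i\Big(\frac{|G_{ij}|^2}{|G_{ii}|}+\frac{|\tilde G_{ij}|^2}{|\tilde G_{ii}|}\Big).$$
Use $t^{-1}\le1+t^{-2}$ in both terms. Averaging over the exchangeable factors bounds the expectation of the first term by $C\,\mathbb E[w_{\max}Q]$. Since $B_\mu$ is independent of $\tilde G$, the expectation of the second is at most $C\,\mathbb E\tilde Q$. Both are $\lesssim\chi$; for $\tilde Q$, the proof of (b) is unaffected by having one factor fewer. ∎

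Condition on the neighbours of variable 1, and remove these factors one at a time. Lemma 4 gives, for each fixed constant $C_1\ge1$,
$$\mathbb E\|\hat m-\hat m^\circ\|+\mathbb E\big[C_1^k\big(\|\hat m^\circ-\hat m'\|+\min(1,Q')\big)\big]\lesssim\chi.\tag{12}$$
The event $k>P/2$ contributes an exponentially small amount.

We will also use the weighted Poisson approximation
$$\sum_jC_1^j\,\Big|\mathrm{Prob}(k=j)-e^{-\alpha d}\frac{(\alpha d)^j}{j!}\Big|=O(1/N).\tag{13}$$
To obtain it, write both laws as convolutions of $P$ factors. Corresponding factors differ by $O(N^{-2})$ in this weighted norm, and each has norm $1+O(1/N)$.

### B. The error in one cavity step

Let $\mathcal F$ be generated by the set $\partial1$ and by the links and weights of all factors outside $\partial1$.

**Lemma 5.** *Let $f$ be either an $\mathcal F$-measurable element of the unit ball of $H^\infty(\mathcal S)$, or the function $f(\Delta)=\Delta$. Then*
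$$\big|\mathbb E[f(G_{11})\mid\mathcal F]-(T^{(k)}\hat m')(f)\big|\le C^{k+1}\min(1,Q'+1/N).$$

*Proof.* We first note that the average of $f(G_{11})$ over the weights on the links of variable 1 has modulus at most $CA^k$. For bounded $f$ this is clear. For $f(\Delta)=\Delta$, rotate $s$ in (11) and use (6). The same bound holds for (3).

The other neighbours of the $k$ factors can be coupled to $k$ independent lists, each consisting of $\mathrm{Poisson}(d)$ many uniform labels in $\{2,\dots,N\}$. The probability that the coupling fails, or that a label is repeated, is at most $C(1+k^2)/N$. It therefore suffices to treat distinct labels $j_1,\dots,j_n$.

Put $\mathsf G=(G'_{j_\ell j_{\ell'}})$. The Schur and Woodbury formulas give
$$\frac1{G_{11}}=z-\mathbf v^T(\mathbf J^{-1}-U^TZU)^{-1}\mathbf v,\qquad Z=R^{1/2}\mathsf GR^{1/2}.$$
Here $\mathbf v$ stacks the vectors $v_1^\nu$, the matrix $\mathbf J$ has $k$ diagonal blocks $J$, and $R=\mathrm{diag}(r_1,\dots,r_n)$. Row $\ell$ of $U$ contains $u_\ell^T$ in the block of its factor and zeros elsewhere. When $\mathsf G$ is diagonal, this formula reduces to (3).

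Let $h(Z)$ be the average of $f(G_{11})$ over $\mathbf v$. By (4) and the argument above, it is holomorphic and bounded by $CA^k$ on $\{\mathrm{Im}\,Z>0\}$.

Let $\mathsf G(w)$ be $\mathsf G$ with its off-diagonal entries multiplied by $w$, and set
$$\psi(w)=\mathbb E_{r,u}\,h\big(R^{1/2}\mathsf G(w)R^{1/2}\big).$$
By convexity, $\mathrm{Im}\,\mathsf G(w)>0$ on $[0,1]$. So $\psi$ is holomorphic near this segment. Replacing $u_\ell$ by $-u_\ell$ amounts to changing the signs of the off-diagonal entries in row and column $\ell$. Hence $\psi'(0)=0$.

Put $\tau^2=\max_{\ell\ne\ell'}\kappa'_{j_\ell j_{\ell'}}$. Rotate each $r_\ell$ so that $Z_{\ell\ell}\in\mathcal K$. For small $|w|$ this does not change $\psi$, since $\mathrm{Im}\,Z>0$ throughout the deformation. After rotation,
$$\mathrm{Im}\,Z_{\ell\ell}\ge\frac{|Z_{\ell\ell}|}{\sqrt2},\qquad |Z_{\ell\ell'}|\le|w|\,\tau\,|Z_{\ell\ell}Z_{\ell'\ell'}|^{1/2}.$$
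By diagonal dominance after rescaling, $\mathrm{Im}\,Z>0$ on the whole disc $|w|<1/(2n\tau)$. The rotated formula therefore continues $\psi$ to this disc, with the bound $CA^{k+n}$.

If $n\tau\le1/4$, the Schwarz lemma gives
$$|\psi(1)-\psi(0)|\le CA^{k+n}n^2\tau^2.$$
If $n\tau>1/4$, this bound is trivial. Averaging over the labels bounds $\tau^2$ by $Cn^2Q'$, and averaging over the list sizes completes the proof. ∎

**Lemma 6.** *Let $m\mapsto f_m\in H^\infty(\mathcal S)$ be a deterministic map on $\mathcal P$, with $\|f_m\|_\infty\le C$ and $\|f_m-f_{\tilde m}\|_\infty\le C\|m-\tilde m\|$. Then*
$$\big|\mathbb E(\hat m-T\hat m)(f_{\hat m})\big|\lesssim\chi.$$

*Proof.* By exchangeability, $\mathbb E\,\hat m(f_{\hat m})=\mathbb Ef_{\hat m}(G_{11})$. Each of the following replacements costs $\tilde O(\chi)$:
$$\mathbb Ef_{\hat m}(G_{11})\to\mathbb Ef_{\hat m'}(G_{11})\to\mathbb E(T^{(k)}\hat m')(f_{\hat m'})\to\mathbb E(T^{(k)}\hat m^\circ)(f_{\hat m^\circ})\to\mathbb E(T\hat m^\circ)(f_{\hat m^\circ})\to\mathbb E(T\hat m)(f_{\hat m}).$$
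The second uses Lemma 5 and (12). The fourth uses (13) and the independence of $\hat m^\circ$ and $k$. The others use (12). ∎

### C. The local law

Let $\mathcal N(I')$ be the number of eigenvalues of $F$ in $I'$. The following is the second main result.

**Theorem 2.** *Assume (2), and let $d,\alpha>0$ be arbitrary.*

1. *Uniformly in $\lambda\in I$ and $1/N\le\epsilon\le1$,*
$$|\mathbb Eg_N(z)-g(z)|\lesssim\frac1{N\epsilon},\qquad \mathbb E|g_N(z)-g(z)|^2\lesssim\frac1{N\epsilon}.$$
2. *Uniformly over intervals $I'\subset I$,*
$$\Big|\mathbb E\mathcal N(I')-N\!\int_{I'}\rho\Big|\lesssim1,\qquad \mathbb E\Big|\mathcal N(I')-N\!\int_{I'}\rho\Big|\lesssim1+\sqrt{N|I'|}.$$
*The last expectation is at least $c\sqrt{N|I'|}$ whenever $|I'|\ge1/N$.*
3. *The mean spectral measure of $F$ has a density $\rho_N$ on $I$, and $\sup_I|\rho_N-\rho|\lesssim N^{-1/2}$.*

*Proof of part 1.* For $m\in\mathcal P$, define operators on $\mathcal X_0$ by
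$$\mathcal A_m=\int_0^1DT^{\ell_0}\big(m_*+t(m-m_*)\big)dt,\qquad 
\mathcal R_m=\sum_{j=0}^{\ell_0-1}\int_0^1DT^j\big(Tm+t(m-Tm)\big)dt.$$
Both are bounded and Lipschitz in $m$, and $\|\mathcal A_m\|\le\frac12$ by Proposition 3. Telescoping gives
$$(1-\mathcal A_m)(m-m_*)=m-T^{\ell_0}m=\mathcal R_m(m-Tm).$$
Invert $1-\mathcal A_m$ and apply $\int_0^1DM(m_*+t(m-m_*))\,dt$. This yields
$$M(m)-g=\mathcal L_m(m-Tm),$$
where the functional $\mathcal L_m$ on $\mathcal X_0$ is bounded and Lipschitz in $m$. It is represented by the bounded holomorphic function $f_m(\Delta)=\mathcal L_m(\delta_\Delta-\delta_i)$.

Apply Lemma 6 first to $f_m$ and then to $\overline{(M(m)-g)}\,f_m$. We obtain
$$|\mathbb EM(\hat m)-g|\lesssim\chi,\qquad \mathbb E|M(\hat m)-g|^2\lesssim\chi.\tag{14}$$
By (12), the same bounds hold with $\hat m^\circ$ in place of $\hat m$.

Set $Y=\mathbb E[G_{11}\mid\mathcal F]-M^{(k)}(\hat m^\circ)$. Lemma 5 and (12) give $\mathbb E|Y|+\mathbb E|Y|^2\lesssim\chi$. Since $\mathbb Eg_N=\mathbb EG_{11}$, equations (13) and (14) prove the first estimate.

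For the second, put $e=g_N-g$. Define $e^\circ$ and $e'$ in the same way from $N^{-1}\mathrm{tr}\,G^\circ$ and $N^{-1}\mathrm{tr}\,G'$. The Schur formula and the rank inequality give the deterministic bounds
$$|e-e^\circ|\le\chi,\qquad |e^\circ-e'|\le Ck\chi.$$
By exchangeability and Lemma 4(a),
$$\mathbb E|e|^2=\mathbb E\big[\bar e\,(G_{11}-g)\big]=\mathbb E\big[\overline{e'}\,\big(M^{(k)}(\hat m^\circ)-g+Y\big)\big]+\tilde O(\chi).$$
In the term without $Y$, replace $e'$ by $e^\circ$ and average over $k$ using (13). The Cauchy–Schwarz inequality and (14) then give
$$\mathbb E|e|^2\lesssim\chi+\chi^{1/2}\big(\mathbb E|e|^2+\chi^2\big)^{1/2}.$$
Hence $\mathbb E|e|^2\lesssim\chi$.

*Proof of part 2.* Let $I'=[\lambda_1,\lambda_2]$. By the tail bound in Lemma 4(a), neither endpoint is an eigenvalue, almost surely. For $0<h\le1$, let $\mathcal C$ be the polygonal path through $\lambda_1,\ \lambda_1-ih,\ \lambda_2-ih,\ \lambda_2$. Then
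$$\frac{\mathcal N(I')}N-\int_{I'}\rho=\frac1\pi\,\mathrm{Im}\int_{\mathcal C}(g_N-g)\,dz.$$
By Lemma 4(a), the portions with $\epsilon<1/N$ contribute $O(N^{-1}\log N)$ in absolute mean. On the rest of the path, use part 1. The choice $h=1$ gives the bound on the mean. The choice $h=\min(1,\max(|I'|,1/N))$ gives the bound on the fluctuations.

For the lower bound, consider the connected components consisting of one variable and one factor. Their expected number is at least $cN$, and their number is at most $N$. So there are at least $cN$ of them with probability at least $c$.

Each carries an independent eigenvalue $r\,u^TJu$, which falls in $I'$ with a probability between $c|I'|$ and $1-c$. Given the graph and all other weights, $\mathcal N(I')$ is then a constant plus a binomial variable of variance at least $cN|I'|$. For $N|I'|\ge1$, its mean distance from any fixed number is at least $c\sqrt{N|I'|}$.

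*Proof of part 3.* Suppose $I\subset(0,\infty)$; the other case is symmetric. Condition on the graph, and let $n_e$ be its number of links. We have $F=s\hat F$, where $s$ is the sum of all the variables $r$. It is Gamma distributed with shape $an_e$ and independent of $\hat F$.

Rotate $s$ through the angle $\theta=N^{-1/2}$. The total variation of the resulting weight is $(\cos\theta)^{-an_e}$, whose expectation is at most $e^{CN\theta^2}\le C$. For real $t$ and $\mathrm{Im}\,z\le c\theta$, with $\mathrm{Re}\,z$ near $I$, we have $|z-te^{i\theta}|\ge c\theta$.

Hence $\mathbb Eg_N$ continues holomorphically up to height $\epsilon_0=cN^{-1/2}$, with modulus at most $C\sqrt N$. In particular, $\rho_N=\pi^{-1}\mathrm{Im}\,\mathbb Eg_N$ exists on $I$.

Consider $\mathbb Eg_N-g$ on the rectangle $-\epsilon_0/\log N\le\mathrm{Im}\,z\le\epsilon_0$ over a slight enlargement of $I$. On the bottom side its modulus is $\lesssim N^{-1/2}$ by part 1. Elsewhere it is at most $C\sqrt N$.

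Seen from a point of $I$, the other three sides have harmonic measure at most $2/\log N$. The two-constants theorem therefore loses only a factor $(CN)^{2/\log N}=O(1)$, which proves the claim. ∎

### D. Particular cases

Perfectly correlated Gaussian weights give the ordinary diluted Wishart ensemble, for which both theorems hold on $(0,\infty)$. For correlation in $(-1,1)$, they hold on $\mathbb R\setminus\{0\}$. In that case the density has no edges and no gap at any finite $d$. For such weights, a gap like the one reported in [6] can only be a region of small positive density. Likewise, the density is analytic through any mobility edge lying in $\Lambda$.

Our constants deteriorate as $d\to\infty$, because the probability of $\mathcal E$ is exponentially small in $d$. This is consistent with the sharp edges of the dense law [3].

Some smoothness of the weights is necessary for a density to exist, since discrete weights give atoms from finite components. On the other hand, the proofs use only that $J$ is a fixed real symmetric invertible matrix. They therefore also cover quadratic expressions in any fixed number of data matrices on the same graph, with $xy$ replaced by $v^TJv$ in the definition of $\Lambda$.

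## IV. Conclusions

For weights of the form (2) and energies in $\Lambda$, the cavity equations of the generalized diluted Wishart ensemble are stable uniformly up to the real axis. They define a positive analytic density. They predict the mean number of eigenvalues in any interval with a polylogarithmic error. The scale of the local law and the size of the counting fluctuations are optimal up to logarithms.

Our estimates are not uniform as $\lambda\to0$, so the atom and the possible singularity there remain to be described. We also do not know whether the pointwise rate $N^{-1/2}$ can be improved to $N^{-1}$, or whether the local law extends to weights with merely smooth densities.

## References

1. J. Wishart, Biometrika **20A**, 32 (1928).
2. V. A. Marčenko and L. A. Pastur, Math. USSR-Sb. **1**, 457 (1967).
3. J.-P. Bouchaud and M. Potters, Phys. Rev. E **102**, 062117 (2020).
4. T. Nagao and T. Tanaka, J. Phys. A **40**, 4973 (2007).
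5. T. Rogers, I. Pérez Castillo, R. Kühn and K. Takeda, Phys. Rev. E **78**, 031116 (2008).
6. I. Pérez Castillo, *Spectral properties of the generalized diluted Wishart ensemble*, arXiv:2205.07782; see also arXiv:2606.08706, Sect. 11.
7. O. Khorunzhy, M. Shcherbina and V. Vengerovsky, J. Math. Phys. **45**, 1648 (2004).
8. C. Bordenave and M. Lelarge, Random Struct. Algorithms **37**, 332 (2010).
9. F. Benaych-Georges and T. Cabanal-Duvillard, ALEA **9**, 685 (2012).
10. L. Geisinger, J. Spectr. Theory **5**, 783 (2015).
11. J. Y. Hwang, J. O. Lee and K. Schnelli, arXiv:1806.03186.
12. J. Alt and S. Wald, arXiv:2610.42088.
13. J. Henheik and A. Knowles, arXiv:2609.15566.
14. J. Huang and H.-T. Yau, Commun. Pure Appl. Math. **77**, 1635 (2024).
15. C. Bordenave and A. Guionnet, Probab. Theory Relat. Fields **157**, 885 (2013).
16. V. Acosta and A. Klein, J. Stat. Phys. **69**, 277 (1992).
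17. M. Kaminaga, arXiv:2605.00478.
18. E. Bordiga, G. Cipolloni and M. Salvi, arXiv:2612.26946.
19. F. Constantinescu, J. Fröhlich and T. Spencer, J. Stat. Phys. **34**, 571 (1984).
20. P. Lloyd, J. Phys. C **2**, 1717 (1969).
21. J. D. Miller and B. Derrida, J. Stat. Phys. **75**, 357 (1994).
22. R. Froese, D. Hasler and W. Spitzer, Commun. Math. Phys. **269**, 239 (2007).
23. F. Wegner, Z. Phys. B **44**, 9 (1981).
24. S. Chatterjee, Probab. Theory Relat. Fields **148**, 567 (2010).
25. C. J. Earle and R. S. Hamilton, Proc. Sympos. Pure Math. **16**, 61 (1970).
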